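\documentclass[12pt]{amsart}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hz}{\mathcal{H}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Av}{\mathsf{A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
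\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\cInd}{c-Ind}

\begin{document}

\title[Transfer for inner forms in all residue characteristics]{Transfer of Deligne--Lusztig functions and parahoric units for inner forms in all residue characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a nonarchimedean local field $F$, split over an unramified extension if $F$ has positive characteristic. We show that Deligne--Lusztig functions attached to stably conjugate tori in inner forms of $G$ have matching stable orbital integrals, with no condition on the residue field. This gives an explicit transfer of the unit element of every parahoric Hecke algebra of $G$. For inner forms of $\GL_n$ it removes the hypotheses $\operatorname{char}F=0$ and $p>n$ from a theorem of Cohen. We show that Cohen's conjectural formula for general groups holds for Iwahori subgroups and fails for $\Sp_4$. Finally, we prove that the depth-zero supercuspidal $L$-packets of DeBacker--Reeder and Kazhdan--Varshavsky are stable over every $p$-adic field.
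\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a nonarchimedean local field $F$ with residue field $k$ of characteristic $p$, and let $G^*$ be its quasisplit inner form. In characteristic zero every test function on $G(F)$ has a transfer to $G^*(F)$, by \cite{Wal} and \cite{Ngo}, but the proof does not exhibit one. The first case to consider is the unit element $e_J$ of the Hecke algebra of a parahoric subgroup $J$. For an inner form $G=\GL_r(D)$ of $\GL_n$, Cohen constructs an Iwahori-biinvariant function $F_J$ on $\GL_n(F)$ and proves that it matches $e_J$ if $F$ has characteristic zero and $p>n$ \cite[Theorem 1.4]{Coh}. He removes these hypotheses when $r=1$, asks for a proof which avoids the bound on $p$, and conjectures a formula for general $G$.

The hypotheses come from the theorem of Kazhdan and Varshavsky on endoscopic transfer of Deligne--Lusztig functions \cite[Theorem 2.2.6]{KV12}. There $F$ has characteristic zero, $G$ splits over an unramified extension, $p$ does not divide the order of the Weyl group, and the Lie algebra of the relevant finite torus contains a strongly regular rational element. Their argument passes to the Lie algebra by a quasi-logarithm, and they remark that the result should be true for all $p$ although the method does not give this. We prove this for transfer between inner forms, under the sole hypothesis
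\begin{equation}\tag{H}\label{H}
\text{$F$ has characteristic zero, or $G$ splits over an unramified extension of $F$.}
\end{equation}

Let $T\subset G$ be a maximally unramified maximal torus, reducing to a maximal torus $\Tb$ in the reductive quotient $L$ of a parahoric subgroup $J$. For a character $\theta$ of $\Tb(k)$, let $\phi_{T,\theta}$ be the Deligne--Lusztig character $R_{\Tb}^L(\theta)$, inflated to $J$ and multiplied by the Haar measure $e_J$ of mass one. See sections \ref{sec:notation} and \ref{sec:DL} for the precise definitions.

\begin{theorem}\label{main}
Assume \eqref{H}, and let $G'$ be an inner form of $G$. If $T\subset G$ and $T'\subset G'$ are stably conjugate, then $\phi_{T,\theta}$ and $\phi_{T',\theta}$ have matching stable orbital integrals, for every $\theta$.
\end{theorem}

The proof is completed in section \ref{sec:general}. In characteristic zero the theorem includes the bad primes of $G$, the smallest residue fields, and wildly ramified groups.

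Now let $J$ be any parahoric subgroup and $W_L$ the Weyl group of its reductive quotient. Each $w\in W_L$ determines a torus $T_w\subset G$. Let $T_w^*\subset G^*$ be a stable conjugate, and let $M_w^*$ be the Levi subgroup of $G^*$ in which $T_w^*$ is elliptic. To a Levi subgroup $M\subset G^*$ Cohen attaches an Iwahori-biinvariant ``relative Euler--Poincar\'e function'' $f_M$, recalled in section \ref{sec:EP}. The conjecture at the end of \cite{Coh} is that $e_J$ matches
$$F_J:=\frac{1}{|W_L|}\sum_{w\in W_L}f_{M_w^*}.$$

\begin{theorem}\label{parahoric}
Assume \eqref{H}.

a) For every parahoric subgroup $J$, the unit $e_J$ matches $|W_L|^{-1}\sum_{w\in W_L}\phi_{T_w^*,1}$.

b) If $J$ is an Iwahori subgroup, or if $G_{ad}$ is a product of Weil restrictions of groups $\PGL_r(D)$, then $e_J$ matches $F_J$.

c) If $F$ has characteristic zero, $|k|\geq 4$, $G=\Sp_4$ and $J$ is hyperspecial, then $e_J$ does not match $F_J$.
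\end{theorem}

Thus the conjecture is false in general, and part a) is a corrected form of it. This is shown in section \ref{sec:explicit}. Part b) contains the following strengthening of \cite[Theorem 1.4 and Corollary 1.5]{Coh}. Its second assertion follows from the first by \cite[Theorem 1.2]{Coh}, which says that the map $\mf{T}$ of Bernstein centers constructed there is compatible with matching.

\begin{cor}\label{GLn}
Let $F$ be any nonarchimedean local field and $J$ a parahoric subgroup of an inner form $\GL_r(D)$ of $\GL_n(F)$. Then $e_J$ matches $F_J$. If $F$ has characteristic zero, then $\mf{T}(Z^*)*e_J$ matches $Z^**F_J$ for every $Z^*$ in the Bernstein center of $\GL_n(F)$.
\end{cor}

The method also applies to the depth-zero supercuspidal $L$-packets of \cite{DR} and \cite{KV06}. Their stability is proved in those papers under restrictions on $p$; see \cite{BV} for fields of large positive characteristic.

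\begin{theorem}\label{introstable}
Let $F$ be any finite extension of $\mathbb{Q}_p$, and suppose that $G$ splits over an unramified extension. The sum of the characters in a regular depth-zero supercuspidal $L$-packet of $G(F)$ is stable. It is the transfer of the corresponding sum on $G^*(F)$, multiplied by $(-1)^{\rank_FG^*-\rank_FG}$.
\end{theorem}

The precise statement is Theorem \ref{stable}.

The proof of Theorem \ref{main} stays on the group. A character formula of Hansen, Kaletha and Weinstein \cite{HKW} shows that averaging over elliptic stable classes preserves virtual characters, up to a denominator $\Delta$ which depends only on the root system. For elliptic $T$ and generic $\theta$, the square of the $L^2$-distance between the two sides of Theorem \ref{main} therefore lies in $\Delta^{-1}\Z$. It is also small when $k$ is large, and so it vanishes. The uncertainty principle on $\Tb(k)$ then gives all $\theta$, the Grothendieck trace formula gives all $k$, Jacquet modules give all $T$, and close fields give positive characteristic.

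Several of these ideas have precedents. The use of \cite{HKW} to average over a stable class is due to Fu \cite{Fu1}. It was developed by Kazhdan--Varshavsky \cite{KV25} and Hansen \cite{Han}, and these papers prove stability statements for the packets and the center defined by Fargues and Scholze. The Fargues--Scholze parameters of depth-zero representations are studied in \cite{CF} and \cite{Fu2}. To obtain Theorem \ref{introstable} along those lines one would also have to control all other representations with the same parameter; the integrality argument lets us avoid parameters entirely. Estimating the mass of a supercuspidal character away from the very regular elements is a method of Henniart \cite{Hen}; see also \cite{CO}. Bartling and Ito \cite{BI} have used close fields to carry identities of stable orbital integrals on unramified groups to positive characteristic.

We do not treat endoscopic groups other than $G^*$, so Theorem \ref{main} does not contain all of \cite{KV12}. Nor do we claim that the function in Theorem \ref{parahoric} a) is Iwahori-biinvariant in general.

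\section{Notation}\label{sec:notation}

We write $\Oh$ for the ring of integers of $F$, $\varpi$ for a uniformizer, and $q=|k|$. Let $F_m$ be the unramified extension of degree $m$ and $k_m$ its residue field. Let $F^{nr}=\bigcup F_m$, with completion $\breve F$ and Frobenius $\sigma$. The absolute Galois group is $\Gamma$ and the inertia group is $I_F$. We fix an isomorphism $\C\cong\overline{\mathbb{Q}}_\ell$ for some $\ell\neq p$.

Let $W$ be the absolute Weyl group of $G$ and $D_G$ the Weyl discriminant. Let $A_G$ be the maximal split central torus, and put $\Lambda=\{\lambda(\varpi):\lambda\in X_*(A_G)\}$. We write $\kappa_G:G(\breve F)\to\pi_1(G)_{I_F}$ for the Kottwitz homomorphism and $G^1$ for its kernel in $G(F)$. Buildings are reduced, and we refer to \cite{KP} for Bruhat--Tits theory. The parahoric subgroup at a point $x$ is $J_x=\{g\in G^1:gx=x\}$. Its pro-unipotent radical is $J_x^+$ and its reductive quotient is $L_x$, so that $L_x(k)=J_x/J_x^+$.

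We let $\Hz(G)$ be the space of locally constant, compactly supported complex \emph{measures} on $G(F)$. In particular $e_J=1_J\,dg/dg(J)$. A \emph{virtual character} is a $\Z$-linear combination of irreducible characters; in characteristic zero we regard it as a locally integrable function.

An inner form $G'$ of $G$ comes with a class of inner twists $\psi:G_{F^{sep}}\to G'_{F^{sep}}$, any two differing by an inner automorphism. We allow $G'=G$. These twists identify the Steinberg quotients, and we write $\chi$ for both maps $G\to\mf{c}$ and $G'\to\mf{c}$. A semisimple element is \emph{strongly regular} if its centralizer is a torus, and \emph{elliptic} if moreover this torus is anisotropic modulo the center. Strongly regular elements are stably conjugate if and only if they have the same image in $\mf{c}(F)$. Their centralizers are then canonically isomorphic, and we give them corresponding Haar measures. For strongly regular $a\in\mf{c}(F)$ put
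$$SO_a(f)=\sum_{\chi(\gamma)=a}O_\gamma(f),$$
a possibly empty sum over conjugacy classes.

\begin{definition}
We say that $f\in\Hz(G)$ and $f'\in\Hz(G')$ \emph{match}, and write $f\sim f'$, if $SO_a(f)=SO_a(f')$ for all strongly regular $a$.
\end{definition}

By the Weyl integration formula, $SO_a(f)$ is the density of $\chi_*f$ with respect to the measure given locally by $|D_G(\gamma)|d\gamma$. This measure does not depend on the inner form, and the density is locally constant. Hence
\begin{equation}\label{push}
f\sim f'\iff \chi_*f=\chi_*f'.
\end{equation}
In particular matching measures have the same total mass. In characteristic zero, matching in this sense implies the corresponding identities, with Kottwitz's signs, at all semisimple elements \cite[Proposition 2]{Ko88}, so it agrees with the notion in \cite{Coh}. In positive characteristic we assert nothing about singular elements.

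\section{Deligne--Lusztig Functions}\label{sec:DL}

\subsection{The definition}

\begin{definition}
A \emph{marked torus} in $G$ is a pair $(T,x)$, where $T$ is the centralizer of an $F$-torus $S$ which becomes a maximal split torus over $\breve F$, and $x$ is a $\sigma$-fixed point of the apartment of $S_{\breve F}$. Marked tori $(T,x)$ in $G$ and $(T',x')$ in $G'$ are \emph{stably conjugate} if some twist $\psi$ restricts to an $F$-isomorphism $T\to T'$. We then fix such a $\psi$ and use it to identify $T$ with $T'$. No condition is imposed on $x$ and $x'$.
\end{definition}

Since $G_{\breve F}$ is quasisplit, $T$ is a maximal torus. Write $J=J_x$ and $L=L_x$. The torus $S$ reduces to a maximal $k$-torus $\Tb$ of $L$, and every maximal $k$-torus of $L$ arises in this way. The group $T^0=T(F)\cap J$ is the parahoric subgroup of $T(F)$. Its elements of finite order prime to $p$ map isomorphically onto $\Tb(k)$. We regard $\Tb(k)$ both as a subgroup and as a quotient of $T^0$.

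For a character $\theta$ of $\Tb(k)$, let $R_\theta$ be the character $R_{\Tb}^L(\theta)$ of \cite{DL}, inflated to $J$ and extended by zero to $G(F)$. Put
$$\phi_{T,\theta}=R_\theta\, e_J\in\Hz(G),$$
suppressing $x$ from the notation. By \cite[\S7]{DL}, the measure $\phi_{T,1}$ has total mass one, and
\begin{equation}\label{unit}
e_J=\frac{1}{|W_L|}\sum_{w\in W_L}\phi_{T_w,1},
\end{equation}
where $(T_w,x)$ lifts a maximal torus of $L$ of type $w$.

For $t\in\Tb(k)$, let $H_t$ be its connected centralizer in $L$, let $H_t^{uni}$ be the unipotent variety of $H_t$, and let $Q_t$ be the Green function of $(H_t,\Tb)$. The character formula \cite[Theorem 4.2]{DL} says that $R_\theta=\sum_t\theta(t)R_t$, where for $g\in J$ with image $\bar g\in L(k)$,
\begin{equation}\label{Rt}
R_t(g)=\frac{1}{|H_t(k)|}\sum_{\substack{(h,u)\in L(k)\times H_t^{uni}(k)\\ htuh^{-1}=\bar g}}Q_t(u).
\end{equation}
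We put $\phi_T^t=R_t\,e_J$. The families $(\phi_{T,\theta})_\theta$ and $(\phi_T^t)_t$ are Fourier transforms of each other.

\subsection{Very regular elements}

Call $g\in G(F)$ \emph{bounded} if it lies in a compact subgroup. It then has a topological Jordan decomposition $g=g_sg_u$. Here $g_s$ has finite order prime to $p$, $g_u^{p^n}\to1$, and both factors are limits of powers of $g$. This decomposition is preserved by inner twists, and on $J$ it lifts the Jordan decomposition in $L(k)$. Since $J^+$ is a pro-$p$ group, the Schur--Zassenhaus theorem gives the following.
\begin{equation}\label{SZ}
\begin{minipage}{0.8\textwidth}
Two elements of $J$ of finite order prime to $p$ with the same image in $L(k)$ are conjugate under $J^+$.
\end{minipage}
\end{equation}
In particular $R_t(g)=0$ unless $g_s$ is $J$-conjugate to $t$.

A bounded element $\gamma$ is \emph{very regular} if $\gamma_s$ is strongly regular. Then $\gamma$ is strongly regular, with the same centralizer as $\gamma_s$. Roots of unity of order prime to $p$ remain distinct in the residue field, so $|D_G(\gamma)|=1$. Stable conjugates of very regular elements are very regular.

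\begin{lemma}\label{vr}
If $\gamma\in G(F)$ is very regular, then
$$O_\gamma(\phi_{T,\theta})=\vol(T^0)^{-1}\sum_\delta\theta(\delta),$$
where $\delta$ runs over the elements of $T^0$ which are $G(F)$-conjugate to $\gamma$. Consequently $SO_{\chi(\gamma)}(\phi_{T,\theta})$ is the same sum taken over all $\delta\in T^0$ with $\chi(\delta)=\chi(\gamma)$.
\end{lemma}

\begin{proof}
We claim that for very regular $g\in J$, the value $R_\theta(g)$ is the sum of $\theta(\delta)$ over the $J$-conjugates $\delta$ of $g$ in $T^0$. Both sides vanish unless $g_s$ is $J$-conjugate into $\Tb(k)$, so assume $g_s=t\in\Tb(k)$. Then $g\in T^0$ and $H_t=\Tb$. The two sides are the sums of $\theta(ntn^{-1})$ over $N_L(\Tb)(k)/\Tb(k)$ and over $N_J(T)/T^0$ respectively. It suffices to see that reduction is a bijection from the second group to the first.

By \eqref{SZ}, an element of $N_L(\Tb)(k)$ has a lift $n\in J$ with $ntn^{-1}\in T^0$, and $n$ normalizes $T$ because $t$ is strongly regular. If $n\in N_J(T)$ reduces into $\Tb(k)$, then $ntn^{-1}$ and $t$ are elements of $T^0$ of order prime to $p$ with the same reduction. They are therefore equal, and $n\in T^0$. This proves the claim.

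For each $\delta$ in the statement, the $h\in G(F)/G_\gamma(F)$ such that $h\gamma h^{-1}$ is $J$-conjugate to $\delta$ form one $J$-orbit, of volume $\vol(J)/\vol(T^0)$. The lemma follows.
\end{proof}

\subsection{Elliptic tori}

If $T$ is elliptic, then $x$ is determined by $T$, and the split rank of $\Tb$ is $\dim A_G$. Hence $x$ is a vertex of the building of $G(F)$, and $\Tb$ lies in no proper $k$-parabolic subgroup of $L$.

\begin{lemma}\label{cusp}
If $T$ is elliptic and $\gamma$ is strongly regular, then $O_\gamma(\phi_{T,\theta})=0$ unless $\gamma$ is bounded and elliptic.
\end{lemma}

\begin{proof}
Boundedness is clear. Let $P$ be a proper $F$-parabolic subgroup with unipotent radical $N$. The images of $P(F)\cap J$ and $N(F)\cap J$ in $L(k)$ are the points of a $k$-parabolic subgroup and of its unipotent radical. This parabolic subgroup is proper because $x$ is a vertex. The corresponding Harish-Chandra restriction of $R^L_{\Tb}(\theta)$ vanishes by the Mackey formula \cite[Theorem 11.13]{DM}. Thus $\int_{N(F)}R_\theta(gn)\,dn=0$ for all $g\in P(F)$. As this holds for every $P$, the result follows from parabolic descent of orbital integrals.
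\end{proof}

\section{Integrality of Stable Averages}\label{sec:integrality}

\emph{In sections \ref{sec:integrality} and \ref{sec:elliptic} the field $F$ has characteristic zero.} Let $b\in G(\breve F)$ be basic, and let $G_b$ be the inner form with Frobenius $\Ad(b)\circ\sigma$. Write $\kappa(b)$ for the image of $b$ in $\pi_1(G)_\Gamma$.

Let $\gamma\in G(F)$ be elliptic with centralizer $U$, and put $a=\chi(\gamma)$. A stable conjugate $\gamma'\in G_b(F)$ has the form $y\gamma y^{-1}$ with $y\in G(\breve F)$. Let $\inv(\gamma,\gamma')$ be the class of $y^{-1}b\sigma(y)$ in Kottwitz's set $B(U)=X_*(U)_\Gamma$. This gives a bijection from the $G_b(F)$-classes above $a$ onto the fiber of $B(U)\to B(G)$ over $b$. Since $U$ is elliptic, $B(U)$ maps to basic classes, and these are classified by $\pi_1(G)_\Gamma$ \cite[Propositions 5.3 and 5.6]{Ko85}. So the classes above $a$ correspond to the fiber over $\kappa(b)$ of the surjection
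\begin{equation}\label{fiber}
X_*(U)_\Gamma\to\pi_1(G)_\Gamma.
\end{equation}
Their number $n(a)$ is the order of the kernel of \eqref{fiber}, and does not depend on $b$.

We will use the following result, which holds for all $p$. It is \cite[Theorem 6.5.2]{HKW}, with the operator of \cite[Definition 3.2.7]{HKW} written out.

\begin{theorem}[Hansen--Kaletha--Weinstein]\label{HKW}
Let $\mu$ be a dominant cocharacter with image $\kappa(b)$ in $\pi_1(G)_\Gamma$, and let $V_\mu$ be the irreducible representation of $\widehat G$ of highest weight $\mu$. For every virtual character $\Theta'$ of $G_b(F)$ there is a virtual character of $G(F)$ whose value at each elliptic $\gamma$ is
$$(-1)^{\langle 2\rho_G,\mu\rangle}\sum_{\gamma'}\ \sum_{\substack{\lambda\in X_*(U)\\ \lambda\mapsto\inv(\gamma,\gamma')}}\dim V_\mu[\lambda]\;\Theta'(\gamma'),$$
where $\gamma'$ runs over the $G_b(F)$-classes above $\chi(\gamma)$.
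\end{theorem}

Let $Q^\vee$ be the coroot lattice and $n_0$ the order of the automorphism group of the absolute root system of $G$. Put
$$\Delta=|W|\cdot[Q^\vee:n_0Q^\vee].$$
For a class function $u$ on the elliptic elements of $G_b(F)$, define its \emph{stable average}
$$\Av u(a)=\frac{1}{n(a)}\sum_{\chi(\gamma')=a}u(\gamma').$$
In \cite{Fu1} this average is obtained from Theorem \ref{HKW} in the limit $\mu\to\infty$. We need an exact version.

\begin{proposition}\label{integral}
We have $n(a)\le\Delta$, and $n_0$ kills the kernel of \eqref{fiber}. If $\Theta'$ is a virtual character of $G_b(F)$, then $\gamma\mapsto\Delta\cdot\Av\Theta'(\chi(\gamma))$ is the restriction to the elliptic set of a virtual character of $G(F)$.
\end{proposition}

\begin{proof}
The kernel of \eqref{fiber} is the image of $Q^\vee$. The group $\Gamma$ acts on $Q^\vee\subset X_*(U)$ through a group of order dividing $n_0$. The norm map of this finite group is zero, since $U$ is elliptic. Hence $n_0Q^\vee$ maps to zero in $X_*(U)_\Gamma$, which gives the first assertion.

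Choose $\mu_0$ with image $\kappa(b)$, and a set $\mc{E}$ of representatives for $(\mu_0+Q^\vee)/n_0Q^\vee$. For $w\in W$, the set $w\mc{E}$ is again a set of representatives. The element
$$\sum_{w\in W}\sum_{\lambda\in\mc{E}}e^{w\lambda}$$
of the group ring is $W$-invariant. It is therefore the character of a virtual representation $\sum c_\mu V_\mu$, with $c_\mu\in\Z$ and $\mu\in\mu_0+Q^\vee$. It has $\Delta$ weights, counted with multiplicity, and they are equally distributed among the classes modulo $n_0Q^\vee$. So for every elliptic $U$ they are equally distributed over the fiber of \eqref{fiber}. Now sum the virtual characters of Theorem \ref{HKW} with coefficients $(-1)^{\langle2\rho_G,\mu\rangle}c_\mu$.
\end{proof}

\section{Matching for Elliptic Tori}\label{sec:elliptic}

Let $(T,x)$ and $(T',x')$ be stably conjugate elliptic marked tori in $G$ and $G'$. Until section \ref{sec:innerforms} we assume that $G'=G_b$ with $b$ basic. Let $T_1,\dots,T_{n_T}$ represent the $G(F)$-classes of embeddings $T\to G$ stably conjugate to the inclusion. For any strongly regular $\delta\in T(F)$, the images of $\delta$ under these embeddings represent the classes above $\chi(\delta)$. In particular $n_T\le\Delta$.

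On each elliptic maximal torus $U$ we choose the Haar measure with $\vol(U(F)/\Lambda)=1$. Then $\vol(T^0)=1/c$, where
$$c=[T(F):\Lambda T^0].$$
Let $X$ and $X'$ be the sets of conjugacy classes of bounded elliptic elements in $G(F)$ and $G'(F)$. They have the same image $Y\subset\mf{c}(F)$, with fibers of size $n(a)$. Our aim is to prove the following two statements.
\begin{enumerate}
\item[(M)] $SO_a(\phi_{T,\theta})=SO_a(\phi_{T',\theta})$ for all $a\in Y$.
\item[(S)] The function $\gamma\mapsto\sum_jO_\gamma(\phi_{T_j,\theta})$ is constant on the fibers of $X\to Y$.
\end{enumerate}

\subsection{Large residue fields}

Give $X$ the measure
$$\int_Xu=\sum_U\frac{1}{|W_U|}\int_{U(F)_{\rm bounded}}|D_G(\gamma)|\,u(\gamma)\,d\gamma,$$
where $U$ runs over the conjugacy classes of elliptic maximal tori and $W_U=N_{G(F)}(U)/U(F)$. Do the same for $X'$. Both measures are locally pulled back from a single measure $\nu$ on $Y$. Thus $L^2(Y,n\nu)$ embeds isometrically in both $L^2(X)$ and $L^2(X')$, and in each case $\Av$ is the orthogonal projection onto it. Let $X^{vr}\subset X$ be the very regular classes. This set is a union of fibers, so multiplication by its characteristic function commutes with $\Av$.

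Let $\epsilon$ be the proportion of the elements of $\Tb(k)$ which are not strongly regular in $G$. Call $\theta$ \emph{generic} if its stabilizer in $(N_G(T)/T)(F)$ is trivial. The numbers $c$ and $\epsilon$, and the notion of genericity, are unchanged by stable conjugation.

\begin{lemma}\label{estimate}
Suppose that $\epsilon<1$ and that $\theta$ is generic. Let $u(\gamma)=O_\gamma(\phi_{T,\theta})$.

a) The function $u$ on $X$ is the restriction of a virtual character.

b) For every virtual character $\Xi$ of $G(F)$ we have $\langle\Xi,u\rangle:=\int_X\Xi\,\bar u\in\Z$.

c) We have $u\in L^2(X)$ and $\int_{X\setminus X^{vr}}|u|^2\le c|W|\epsilon$.
\end{lemma}

\begin{proof}
a) By \cite[Theorems 6.8 and 8.3]{DL}, $\pm R_\theta$ is the character of an irreducible cuspidal representation $\rho$ of $L(k)$. Extend $\rho$ to $\Lambda J$, trivially on $\Lambda$, and put $\pi=\cInd_{\Lambda J}^{G(F)}\rho$. The group $\Lambda J$ has finite index in the stabilizer of the vertex $x$. So $\pi$ is a finite sum of irreducible supercuspidal representations \cite[Proposition 6.6]{MP}. At an elliptic element its character is given by the Frobenius formula, which is then a finite sum; see \cite[Appendix]{BH}. For $\gamma\in X$ it reads
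\begin{equation}\label{frob}
\Theta_\pi(\gamma)=\pm\sum_{g\in G(F)/\Lambda J}R_\theta(g^{-1}\gamma g)=\pm u(\gamma).
\end{equation}

b) By the Weyl integration formula and Lemma \ref{cusp}, the integral converges absolutely and equals $\Xi(\overline{\phi_{T,\theta}})$. Up to sign this is the multiplicity of $\rho$ in $\Xi|_J$.

c) By a) and b), $\int_X|u|^2$ is the multiplicity of $\rho$ in $\pi|_J$. We compute this by Mackey's formula. Since $\rho$ is cuspidal, an element $g$ which intertwines $\rho$ must fix $x$ (see the proof of \cite[Proposition 6.6]{MP}). Then ${}^g\rho\cong\rho$, and the coset $g\Lambda J$ contributes $1$. By \cite[Theorem 6.8]{DL}, after multiplying $g$ by an element of $J$ we may assume that it preserves the pair $(\Tb,\theta)$. Choose a strongly regular $t\in\Tb(k)$. By \eqref{SZ}, after multiplying $g$ by an element of $J^+$ we have $gtg^{-1}\in T^0$, so that $g$ normalizes $T$. As $\theta$ is generic, $g\in T(F)$. Therefore
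$$\int_X|u|^2\le[JT(F):\Lambda J]=c.$$

On the other hand, Lemma \ref{vr} gives
$$\int_{X^{vr}}|u|^2=\frac{c}{|W_T|\,|\Tb(k)|}\sum_{t}\Big|\sum_{w\in W_T}\theta(wt)\Big|^2,$$
where $t$ runs over the strongly regular elements of $\Tb(k)$. The sum over all $t$ is $|W_T|\,|\Tb(k)|$, because the characters $\theta\circ w$ are distinct. Each omitted term is at most $|W_T|^2$. So the integral is at least $c(1-|W|\epsilon)$, and c) follows.
\end{proof}

\begin{proposition}\label{large}
If $\epsilon<(4c\Delta^3|W|^2)^{-1}$, then \textup{(M)} and \textup{(S)} hold for every $\theta$.
\end{proposition}

\begin{proof}
Suppose first that $\theta$ is generic. Let $u$, $u'$ and $u_j$ be the functions of Lemma \ref{estimate} for $T$, $T'$ and $T_j$. By Proposition \ref{integral} and Lemma \ref{estimate} a), the function $\Delta\cdot\Av u'$ on $X$ is the restriction of a virtual character. By Lemma \ref{estimate} b),
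$$\langle\Av u',\Av u\rangle=\langle\Av u',u\rangle\in\Delta^{-1}\Z.$$
The case $b=1$, applied to $G$ and to $G'$, gives the same for $\langle\Av u,\Av u\rangle$ and $\langle\Av u',\Av u'\rangle$. Hence
$$\|\Av u-\Av u'\|^2\in\Delta^{-1}\Z.$$
By Lemma \ref{vr}, $\Av u=\Av u'$ on the very regular set. So Lemma \ref{estimate} c) gives
$$\|\Av u-\Av u'\|^2\le4c|W|\epsilon<\Delta^{-1}.$$
The norm is therefore zero. Since the functions are locally constant, (M) follows.

Similarly, put $v=\sum_ju_j$. Then $\|v-\Av v\|^2=\langle v,v\rangle-\langle\Av v,v\rangle$ lies in $\Delta^{-1}\Z$. For very regular $\gamma$, Lemma \ref{vr} shows that $v(\gamma)=c\sum\theta(\delta)$, summed over the $\delta\in T^0$ with $\chi(\delta)=\chi(\gamma)$. Indeed each such $\delta$ is conjugate to $\gamma$ under exactly one of the $n_T$ embeddings. So $v=\Av v$ on $X^{vr}$, and
$$\|v-\Av v\|^2\le n_T^2\,c|W|\epsilon<\Delta^{-1}.$$
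This proves (S) for generic $\theta$.

An element $w\neq1$ of $(N_G(T)/T)(F)$ fixes as many characters of $\Tb(k)$ as elements of $\Tb(k)$, and it fixes no strongly regular element. So the proportion of nongeneric characters is at most $|W|\epsilon<1/|W|$.

Now fix $\gamma\in X$ and put $a=\chi(\gamma)$. The difference of the two sides of (M) is $\sum_t\theta(t)\beta(t)$, where $\beta(t)=SO_a(\phi_T^t)-SO_a(\phi_{T'}^t)$. We have $\beta(t)=0$ unless $\chi(t)=\chi(\gamma_s)$, so $\beta$ is supported on at most $|W|$ points. The uncertainty principle says that a nonzero function $\beta$ on a finite abelian group $A$ satisfies $|\operatorname{supp}\beta|\cdot|\operatorname{supp}\hat\beta|\ge|A|$. Thus if $\beta\ne0$, then (M) fails for a proportion at least $1/|W|$ of all $\theta$, which is impossible. So $\beta=0$, and (M) holds for every $\theta$. The same argument applies to the difference of the values in (S) at two points of a fiber.
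\end{proof}

\subsection{Arbitrary residue fields}

By an \emph{exponential sum} we mean a function of the form $m\mapsto\sum_ic_i\alpha_i^m$, with finitely many $c_i\in\C$ and $\alpha_i\in\C^\times$. These functions form a ring. By the Vandermonde determinant, an exponential sum which vanishes at all large terms of an arithmetic progression vanishes on the whole progression.

Fix $\gamma\in X$ with centralizer $U$, and a finite Galois extension $E/F$ which splits $T$ and $U$. Let
$$\mc{M}=\{m\ge1: m\equiv1\bmod n_0[E:F]\}.$$
For $m\in\mc{M}$ we have $\operatorname{Gal}(EF_m/F_m)=\operatorname{Gal}(E/F)$. So $T$ and $U$ remain elliptic over $F_m$, and $\Lambda$ is unchanged. Also $\sigma^m$ acts as $\sigma$ on $X_*(T)_{I_F}$ and on $\pi_1(G)_{I_F}$. A superscript $(m)$ will denote an object formed over $F_m$.

\begin{lemma}\label{lefschetz}
For $t\in\Tb(k)$, the function $m\mapsto|L(k_m)|\,|H_t(k_m)|\,O_\gamma^{(m)}(\phi_T^{t,(m)})$ on $\mc{M}$ is an exponential sum.
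\end{lemma}

\begin{proof}
Let $\Sigma$ be a set of representatives for the finite group $\pi_1(G)_{I_F}^\sigma/\kappa_G(\Lambda)$. Since $\kappa_G$ is injective on $\Lambda$, our choice of measures gives
\begin{equation}\label{count}
O_\gamma^{(m)}(\phi_T^{t,(m)})=\sum_{\substack{g\in G(F_m)/J^{(m)}\\ \kappa_G(g)\in\Sigma}}R_t^{(m)}(g^{-1}\gamma g).
\end{equation}
We first bound the support of this sum independently of $m$.

Let $\mc{B}$ be the building of $G$ over $E^{nr}=EF^{nr}$, and let $\mc{A}$ be the apartment of $U$. The element $\gamma$ fixes $\mc{A}$ pointwise, and we claim that all its fixed points lie within some distance $C$ of $\mc{A}$. Let $N$ be the unipotent radical of a Borel subgroup containing $U_E$, so that $\mc{B}=N(E^{nr})\mc{A}$. After translating by $U(E^{nr})$, we need only consider fixed points $ny$ with $y$ in a given compact subset of $\mc{A}$. Then $n^{-1}\gamma n\gamma^{-1}$ fixes $y$, so it lies in a bounded subset of $N(E^{nr})$. Since $\gamma$ is regular, $n\mapsto n^{-1}\gamma n\gamma^{-1}$ is an automorphism of the variety $N$. So $n$ also lies in a bounded set, which proves the claim.

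By ellipticity, $\operatorname{Gal}(E^{nr}/F_m)$ has a unique fixed point $y_0$ in $\mc{A}$, and it is the same for all $m\in\mc{M}$. If $g$ contributes to \eqref{count}, then $gx\in\mc{B}$ is fixed by $\gamma$ and by $\operatorname{Gal}(E^{nr}/F_m)$. The point of $\mc{A}$ nearest to $gx$ is then also Galois-fixed, so it is $y_0$. Thus the distance from $gx$ to $x$ is at most a constant $C'$ independent of $m$.

The $g\in G(\breve F)$ with $\kappa_G(g)\in\Sigma$ which move $x$ by at most $C'$ form a $\sigma$-stable union of finitely many double cosets of the parahoric subgroup of $G(\breve F)$ at $x$. Let $\mc{Y}$ be the corresponding union of Schubert varieties in the Witt vector affine flag variety of that parahoric. It is the perfection of a projective $k$-scheme \cite[\S1.4]{Zhu}, \cite[Corollary 9.6]{BS}, and $\kappa_G$ takes values in $\Sigma$ on it. Dividing the loop group by the pro-unipotent radical, instead of the whole parahoric, gives an $L$-torsor over $\mc{Y}$. Let $\mc{Z}$ be the closed subscheme of this torsor on which $g^{-1}\gamma g$ lies in the parahoric. Reduction of $g^{-1}\gamma g$ defines a morphism $\operatorname{ev}:\mc{Z}\to L$. By Lang's theorem, \eqref{count} equals
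$$|L(k_m)|^{-1}\sum_{z\in\mc{Z}(k_m)}R_t^{(m)}(\operatorname{ev}(z)).$$

The Green function $Q_t$ is the trace of Frobenius on the Springer complex $\mc{K}$ of $H_t^{uni}$, with the rational structure defined by $\Tb$. This is due to Lusztig \cite{Lus} for large $q$, and to Shoji \cite[Theorem 5.5]{Sho} for all $p$ and $q$. The formation of $\mc{K}$ commutes with extension of $k$, so the same complex gives $Q_t^{(m)}$ for all $m$. Let $\alpha:L\times H_t^{uni}\to L$ be the map $(h,u)\mapsto htuh^{-1}$. By \eqref{Rt}, the function $|H_t(k_m)|R_t^{(m)}$ is the trace function of $R\alpha_!\operatorname{pr}_2^*\mc{K}$ on $L(k_m)$. The lemma now follows from the Grothendieck trace formula for $\operatorname{ev}^*R\alpha_!\operatorname{pr}_2^*\mc{K}$ on $\mc{Z}$.
\end{proof}

\begin{proposition}\label{allq}
The statements \textup{(M)} and \textup{(S)} hold for every $\theta$, with no condition on $k$.
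\end{proposition}

\begin{proof}
Fix $\gamma\in X$, put $a=\chi(\gamma)$, and let $m\in\mc{M}$. The number $\Delta$ does not depend on $m$. Neither does $c^{(m)}$, since $T(F_m)/T^{0,(m)}=X_*(T)_{I_F}^{\sigma^m}$.

Because $T=Z_G(S)$, no root is trivial on $S$ and no nontrivial element of $W$ centralizes $S$. So the elements of $S$ which are not strongly regular lie in the kernels of finitely many nontrivial characters. As $X^*(S)=X^*(\Tb)$, it follows that $\epsilon^{(m)}=O(q^{-m})$. Thus Proposition \ref{large} applies over $F_m$ for all large $m\in\mc{M}$. Note that $G'_{F_m}$ is the inner form attached to the basic element $b\sigma(b)\cdots\sigma^{m-1}(b)$.

The groups in \eqref{fiber} are the same over $F_m$ as over $F$, and restriction from $F$ to $F_m$ is multiplication by $m$. This is the identity on the kernel, which is killed by $n_0$. Hence representatives $\gamma_i\in G(F)$ and $\gamma'_i\in G'(F)$ for the classes above $a$ remain such over $F_m$. The same is true of the embeddings $T_j$.

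By Fourier inversion on $\Tb(k_m)$, for each $t\in\Tb(k)$ and all large $m\in\mc{M}$ we obtain
\begin{align*}
\sum_iO^{(m)}_{\gamma_i}(\phi_T^{t,(m)})&=\sum_iO^{(m)}_{\gamma'_i}(\phi_{T'}^{t,(m)}),\\
\sum_jO^{(m)}_{\gamma_i}(\phi_{T_j}^{t,(m)})&=\sum_jO^{(m)}_{\gamma}(\phi_{T_j}^{t,(m)})\quad\text{for each } i.
\end{align*}
Multiply these identities by the product of the numbers $|L(k_m)|\,|H_t(k_m)|$ attached to all the marked tori involved. These numbers are nonvanishing exponential sums. By Lemma \ref{lefschetz} we get identities between exponential sums, which must therefore hold at $m=1$. Multiplying by $\theta(t)$ and summing over $t$ gives the result.
\end{proof}

\subsection{Arbitrary inner forms}\label{sec:innerforms}

\begin{theorem}\label{elliptic}
Theorem \ref{main} holds if $F$ has characteristic zero and $T$ is elliptic.
\end{theorem}

\begin{proof}
If the center $Z$ of $G$ is connected, then $\pi_1(G)_\Gamma\to\pi_1(G_{ad})_\Gamma=H^1(F,G_{ad})$ is onto. So every inner form is some $G_b$, and we are done by Proposition \ref{allq} and Lemma \ref{cusp}.

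In general, embed $Z$ in an $F$-torus $\tilde Z$ and put $\tilde G=(G\times\tilde Z)/Z$, which has center $\tilde Z$. Define $\tilde G'$, $\tilde T$ and $\tilde T'$ in the same way. The groups $G$ and $\tilde G$ have the same building, and $J=G^1\cap\tilde J$. The induced map $L\to\tilde L$ is an embedding of groups with the same derived group. Extend $\theta$ to a character $\tilde\theta$ of the finite torus of $\tilde T$. Then $R_{\tilde\theta}$ restricts to $R_\theta$ on $J$ \cite[Proposition 13.22]{DM}, hence on $G^1$.

Let $\gamma\in G(F)$ be elliptic, with centralizers $U\subset G$ and $\tilde U\subset\tilde G$, and put $a=\chi(\gamma)$. Whether $\gamma$ lies in $G^1$ depends only on $a$, and not on the inner form, since $\kappa_G(\gamma)$ is the image of $\kappa_U(\gamma)$. Let $\iota(a)$ be $1$ if $\gamma\in G^1$ and $0$ otherwise.

The stable classes of $\gamma$ in $G(F)$ and in $\tilde G(F)$ are the same set $(G/U)(F)=(\tilde G/\tilde U)(F)$. Define all measures by invariant differential forms, taking on $\tilde U$ the product of the form on $U$ with a fixed form on $\tilde U/U=\tilde Z/Z$. The two stable orbital integrals are then taken against proportional forms on $G/U$, so
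$$SO_a(\phi_{T,\theta})=C\,\iota(a)\,SO_a(\phi_{\tilde T,\tilde\theta})$$
with a constant $C>0$ independent of $a$ and $\theta$. The same holds for $G'$ with a constant $C'$. Hence $C^{-1}\phi_{T,\theta}\sim C'^{-1}\phi_{T',\theta}$. Comparing total masses for $\theta=1$ gives $C=C'$.
\end{proof}

\section{Matching for General Tori}\label{sec:general}

\subsection{Characteristic zero}

We recall the spectral description of transfer. Part a) below is the theorem of Waldspurger and Ng\^o \cite{Wal}, \cite{Ngo}. The other parts follow from \cite[Theorems 6.1 and 6.2]{Art}, which are unconditional by the same works; see also \cite[Chapter XI]{MW}. There is no restriction on $p$.

\begin{theorem}[Waldspurger, Ng\^o, Arthur]\label{arthur}
Let $F$ have characteristic zero. Let $\mc{S}$ be the space of stable finite $\C$-linear combinations of irreducible tempered characters of $G^*(F)$.

a) Every $f\in\Hz(G)$ matches some $f^*\in\Hz(G^*)$.

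b) If $f^*\in\Hz(G^*)$ is annihilated by $\mc{S}$, then $f^*\sim0$.

c) For $\Theta^*\in\mc{S}$ there is a finite $\C$-linear combination $\Theta$ of irreducible characters of $G(F)$ such that $\Theta(\gamma)=\Theta^*(\gamma^*)$ for all stably conjugate strongly regular $\gamma$ and $\gamma^*$.

d) Let $\Theta$ and $\Theta^*$ be linear combinations of discrete series characters of $G(F)$ and $G^*(F)$. If the identity in c) holds for all stably conjugate elliptic pairs, then $\Theta^*\in\mc{S}$ and the identity holds in general.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} in characteristic zero]
The torus $T$ has a stable conjugate $T^*$ in $G^*$ \cite[Corollary 2.2]{Ko82}. It can be marked, since $G$ and $G^*$ have the same rank over $\breve F$. By transitivity of matching we may assume that $(G',T')=(G^*,T^*)$.

Let $A$ be the maximal split subtorus of $T$ and put $M=Z_G(A)$. Choose $\lambda\in X_*(A)$ with centralizer $M$. Put $z=\lambda(\varpi)$, and let $P=MN$ be the parabolic subgroup whose unipotent radical is contracted by $z$. Applying $\psi$ gives $M^*$, $z^*$ and $P^*=M^*N^*$, all defined over $F$. The twist $\psi$ restricts to an inner twist $M\to M^*$. The tori $T$ and $T^*$ are stably conjugate elliptic marked tori of these groups. Let $\phi^M$ and $\phi^{M^*}$ be their Deligne--Lusztig functions for $\theta$. By Theorem \ref{elliptic}, $\phi^M\sim\phi^{M^*}$.

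The reductive quotient $L_M$ of $J\cap M(F)$ is a Levi factor of a $k$-parabolic subgroup of $L$, and $R_{\Tb}^L(\theta)$ is the Harish-Chandra induction of $R_{\Tb}^{L_M}(\theta)$ \cite[Proposition 8.2]{DL}. The preimage in $J$ of this parabolic subgroup is a parahoric subgroup $J_y$ with reductive quotient $L_M$. The maximal split central torus of $L_M$ is the reduction of $A$, so $M$ is the Levi subgroup attached to $J_y$ in \cite[\S6.3]{MP}. By \cite[Proposition 6.7]{MP}, for every admissible $\pi$ the map $\pi^{J_y^+}\to(\pi_N)^{J_y^+\cap M(F)}$ to the unnormalized Jacquet module is an isomorphism. Frobenius reciprocity in $L(k)$ now gives
\begin{equation}\label{jacquet}
\Theta(\phi_{T,\theta})=\Theta_N(\phi^M)
\end{equation}
for every linear combination $\Theta$ of irreducible characters. The same holds on $G^*$.

Let $\Theta^*\in\mc{S}$, and let $\Theta$ be as in Theorem \ref{arthur} c). Let $\delta\in M(F)$ and $\delta^*\in M^*(F)$ be bounded, strongly regular in these groups, and stably conjugate. For $i\ge1$ the elements $\delta z^i$ and $\delta^*z^{*i}$ are strongly regular in $G$ and $G^*$, and the parabolic subgroups they contract are $P$ and $P^*$. Casselman's theorem \cite[Theorem 5.2]{Cas} states that at such an element a character agrees with that of the Jacquet module. Hence
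$$\Theta_N(\delta z^i)=\Theta(\delta z^i)=\Theta^*(\delta^*z^{*i})=\Theta^*_{N^*}(\delta^*z^{*i})\qquad(i\geq 1).$$
Since $z$ is central in $M$, the outer terms are exponential sums in $i$, so they also agree at $i=0$. The same argument applies to two stably conjugate elements of $M(F)$, or of $M^*(F)$. Thus on bounded strongly regular elements, $\Theta_N$ and $\Theta^*_{N^*}$ are pulled back from one function on the Steinberg quotient of $M$. By \eqref{push} we get $\Theta_N(\phi^M)=\Theta^*_{N^*}(\phi^{M^*})$.

Choose $f^*\in\Hz(G^*)$ matching $\phi_{T,\theta}$. By the above and \eqref{jacquet},
$$\Theta^*(f^*)=\Theta(\phi_{T,\theta})=\Theta^*(\phi_{T^*,\theta})$$
for all $\Theta^*\in\mc{S}$. So $f^*\sim\phi_{T^*,\theta}$ by Theorem \ref{arthur} b).
\end{proof}

\subsection{Positive characteristic}\label{sec:charp}

Let $F=k((\varpi))$, and suppose that $G$ splits over $F^{nr}$, so that $T=S$. We place the parahoric group scheme in a family over $\mathbb{W}[u]$, where $\mathbb{W}$ is the ring of Witt vectors of $k$. Families of this kind were introduced in \cite{PZ}. We give a direct construction which also carries the map $\chi$.

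\begin{proof}[Proof of Theorem \ref{main} in positive characteristic]
Let $(\mc{G}_0,\mc{T})$ be a reductive group scheme over $\mathbb{W}$ with a maximal torus, having the same root datum and Frobenius action as $(G,T)$. Then $\mc{G}_{0,F}$ is the quasisplit inner form of $G$. The Steinberg map $\mc{G}_0\to\mf{c}=\mc{T}/W$ is defined over $\mathbb{W}$ and commutes with base change.

Identify $(G,T)$ with $(\mc{G}_0,\mc{T})$ over $\breve F$, compatibly with the root data. The Frobenius of $G$ becomes $\Ad(b)\circ\sigma$ with $b\in\mc{T}_{ad}(\breve F)$. By Lang's theorem for $\mc{T}_{ad}(\breve\Oh)$ we may arrange that $b=\lambda(\varpi)$ with $\lambda\in X_*(\mc{T}_{ad})$. Identify the apartment with $X_*(\mc{T}_{ad})\otimes\mathbb{R}$, so that the origin corresponds to $\mc{G}_0$ and $\lambda(\varpi)$ translates by $\lambda$. Then $x=\lambda+\sigma x$. Moving $x$ in its facet does not change $\phi_{T,\theta}$, so we may assume that $x=\xi/l$ with $\xi\in X_*(\mc{T}_{ad})$ and $l\ge1$. We obtain
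\begin{equation}\label{xi}
\xi-\sigma\xi=l\lambda.
\end{equation}
Hence the restriction $\eta:\mu_l\to\mc{T}_{ad}$ of $\xi$ is defined over $\mathbb{W}$.

For a $\mathbb{W}[u]$-algebra $R$, let $\mc{G}(R)$ be the group of $\mu_l$-equivariant morphisms
$$\Spec R[v]/(v^l-u)\to\mc{G}_0,$$
where $\zeta\in\mu_l$ acts by $v\mapsto\zeta v$ on the source and by $\Ad\eta(\zeta)^{-1}$ on the target. Thus $\mc{G}$ is the fixed scheme of a diagonalizable group acting on a smooth affine group scheme over $\mathbb{W}[u]$. It is therefore smooth and affine, even when $p$ divides $l$ \cite[Proposition A.8.10]{CGP}. It contains $\mc{T}$ as constant maps. Composing with the Steinberg map gives a $\mu_l$-invariant point of $\mf{c}$, that is, an element of $\mf{c}(R)$. This defines a morphism $\chi:\mc{G}\to\mf{c}$.

Let $F^\sharp$ be any local field with residue field $k$, ring of integers $\Oh^\sharp$ and uniformizer $\varpi^\sharp$, and specialize $u$ to $\varpi^\sharp$. By descent along the $\mu_l$-torsor $v^l=\varpi^\sharp$, the map $h\mapsto\xi(v)h\xi(v)^{-1}$ identifies $\mc{G}$ with $\mc{G}_0$ over $\breve F^\sharp$. It is the identity on $\mc{T}$ and commutes with $\chi$. By \eqref{xi} it carries the Frobenius of $\mc{G}$ to $\Ad\lambda(\varpi^\sharp)\circ\sigma$. It carries $\mc{G}(\breve\Oh^\sharp)$ to
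$$\mc{G}_0(\breve F^\sharp)\cap\xi(v)\,\mc{G}_0(\breve\Oh^\sharp[v])\,\xi(v)^{-1}.$$
This is the largest bounded subgroup fixing $x$, because over $\breve F^\sharp(v)$ the point $x$ is the translate of the origin by $\xi(v)$. So $\mc{G}_{F^\sharp}$ is an inner form of $\mc{G}_{0,F^\sharp}$ with marked torus $(\mc{T}_{F^\sharp},x)$, and the relative identity component $\mc{G}^\circ$ of $\mc{G}_{\Oh^\sharp}$ is its parahoric group scheme at $x$. For $F^\sharp=F$ we recover $(G,T,x)$. The pair $(L,\Tb)$ is read off from the fiber $\mc{G}_k$, so it does not depend on $F^\sharp$.

Let $\phi^\sharp$ be the Deligne--Lusztig function on $\mc{G}(F^\sharp)$ attached to $\theta$. Then $\chi_*\phi^\sharp$ is a measure on $\mf{c}(\Oh^\sharp)$. Let $R=\Oh^\sharp/(\varpi^\sharp)^j$ with $j\geq1$. By smoothness, the fiber of $\mf{c}(\Oh^\sharp)$ over a point $a\in\mf{c}(R)$ has mass
$$\frac{1}{|\mc{G}^\circ(R)|}\sum_{g\in\mc{G}^\circ(R),\ \chi(g)=a}R^L_{\Tb}(\theta)(\bar g).$$
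This depends only on $a$ and on the $\mathbb{W}[u]$-algebra $R$.

Apply the same construction to $(G',T',x')$, with the same pair $(\mc{G}_0,\mc{T})$, to obtain $\mc{G}'$. Over every $F^\sharp$ the two marked tori are stably conjugate. Take $\Oh^\sharp=\mathbb{W}[u]/(u^j-p)$, so that $R=k[u]/(u^j)=\Oh/\varpi^j$. The theorem over this field of characteristic zero shows that $\chi_*\phi_{T,\theta}$ and $\chi_*\phi_{T',\theta}$ have the same image on $\mf{c}(\Oh/\varpi^j)$. Since $j$ is arbitrary, these measures are equal, and we conclude by \eqref{push}.
\end{proof}

\section{Explicit Pairs of Matching Functions}\label{sec:explicit}

In this section we assume \eqref{H} and prove Theorem \ref{parahoric}.

\subsection{Parahoric units}

We saw in section \ref{sec:general} that every marked torus of $G$ has a stable conjugate in $G^*$. Theorem \ref{parahoric} a) follows by applying Theorem \ref{main} to each term of \eqref{unit}.

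\begin{Remark}
For $G=\GL_r(D)$ the Deligne--Lusztig characters span all class functions on $L(k)$. So Theorem \ref{main} gives an explicit transfer of every element of $\Hz(G)$ which is supported on $J$ and invariant under $J^+$, over any local field.
\end{Remark}

\subsection{Relative Euler--Poincar\'e functions}\label{sec:EP}

Let $M$ be a Levi subgroup of $G^*$. Fix a maximal split torus of $M$ and an alcove $C$ in its apartment for $M(F)$. For each face $\mf{f}$ of $C$, including $C$ itself, choose a point in general position in the preimage of $\mf{f}$ in the apartment for $G^*(F)$. The parahoric subgroup $J_{\mf{f}}\subset G^*(F)$ at this point has the same reductive quotient as the parahoric subgroup of $M(F)$ at $\mf{f}$. Put
$$f_M=\sum_{\mf{f}}(-1)^{\dim\mf{f}}e_{J_{\mf{f}}}.$$
Conjugating the $J_{\mf{f}}$ separately does not affect orbital integrals, and in this way we can make $f_M$ biinvariant under a given Iwahori subgroup.

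Up to such conjugation, $f_M$ is the function $f_{S_M}$ of \cite{Coh}. That function is a sum over $M(F)$-orbits of facets. Let $Z$ be the center of $M(F)$, give $Z\cap M^1$ volume one, and let $M_{\mf{f}}$ be the stabilizer of $\mf{f}$. The coefficient of $(-1)^{\dim\mf{f}}e_{J_{\mf{f}}}$ in $f_{S_M}$ is then
$$[M(F):M^1Z]\,\frac{\vol(M_{\mf{f}}\cap M^1)}{\vol(M_{\mf{f}}/Z)}=[M(F):M^1M_{\mf{f}}],$$
which is the number of faces of $C$ in the orbit of $\mf{f}$.

\begin{proposition}\label{EP}
We have $f_M\sim\sum_Ta_T\,\phi_{T,1}$ on $G^*$, where $T$ runs over finitely many elliptic marked tori of $M$ and $\sum_Ta_T=1$.
\end{proposition}

\begin{proof}
We adapt the Euler characteristic argument of \cite[\S2]{Ko88} to the affine Weyl group. Choose a marked torus $T_0$ of $M$ whose apartment $\mc{A}$, in the building of $M$ over $\breve F$, contains $C$. Let $W_a$ be the affine Weyl group of $\mc{A}$. There is a $\sigma$-stable alcove $\breve C\subset\mc{A}$ such that the faces of $C$ are the sets $\mf{e}^\sigma$, where $\mf{e}$ is a $\sigma$-stable face of $\breve C$. The stabilizer $W_{\mf{e}}\subset W_a$ is the Weyl group of the corresponding reductive quotient.

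For $w\in W_{\mf{e}}$ we have $T_w=gT_0g^{-1}$, where $g\in M(\breve F)$ and $g^{-1}\sigma(g)$ represents $w$. Up to stable conjugacy this torus depends only on the $W_a$-conjugacy class of $\tau=w\sigma$. By Theorem \ref{main} for $G^*$, so does the measure $\nu_\tau=\chi_*\phi_{T_w,1}$. By \eqref{unit},
$$\chi_*f_M=\sum_{\mf{e}}\frac{(-1)^{\dim\mf{e}^\sigma}}{|W_{\mf{e}}|}\sum_{\tau\in W_{\mf{e}}\sigma}\nu_\tau=\sum_{(\tau,\mf{e})}\frac{(-1)^{\dim\mf{e}^\tau}}{|\Stab_{W_a}(\tau,\mf{e})|}\,\nu_\tau.$$
The last sum is over $W_a$-orbits of pairs consisting of an element $\tau\in W_a\sigma$ and a $\tau$-stable facet $\mf{e}$ of $\mc{A}$. The second equality holds because the closure of $\breve C$ is a fundamental domain for $W_a$.

The coefficient of $\nu_\tau$ is thus the orbifold Euler characteristic of the affine space $\mc{A}^\tau$ modulo the centralizer of $\tau$ in $W_a$. The translations in this centralizer form a subgroup of finite index. They act freely on the cells of $\mc{A}^\tau$, with quotient a compact torus. So the coefficient vanishes unless $\mc{A}^\tau$ is a point, that is, unless $T_w$ is elliptic in $M$. Finally, $f_M$ and each $\phi_{T,1}$ have total mass one.
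\end{proof}

\begin{proof}[Proof of Theorem \ref{parahoric} b)]
Suppose that $M_{ad}$ is a product of groups $\Res_{E/F}\PGL_n$. In such a factor, every elliptic marked torus comes from the unramified extension of $E$ of degree $n$. So all elliptic marked tori $T$ of $M$ are stably conjugate. Proposition \ref{EP} and Theorem \ref{main} then give $f_M\sim\phi_{T,1}$.

By part a), it remains to see that every $M_w^*$ is of this kind. This is clear if $G_{ad}$ is a product of Weil restrictions of groups $\PGL_r(D)$. If $J$ is an Iwahori subgroup, then $W_L=1$ and $T_w$ contains a maximal split torus of $G$. So $M_w^*$ is the quasisplit inner form of a minimal Levi subgroup of $G$. The adjoint group of the latter is anisotropic. By the classification of Kneser and Bruhat--Tits, it is a product of Weil restrictions of groups $\PGL_1(D)$.
\end{proof}

This also proves Corollary \ref{GLn}. Explicitly, if $\dim_FD=d^2$ and $J/J^+=\prod_i\GL_{r_i}(k_d)$, then $F_J$ is the average over $w\in\prod_iS_{r_i}$ of $f_{M_w^*}$, where $M_w^*$ has one block $\GL_{dj}$ for each cycle of $w$ of length $j$.

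\subsection{A counterexample}

\begin{proof}[Proof of Theorem \ref{parahoric} c)]
Here $G=G^*$ and $W_L=W$ is dihedral of order $8$. It has three elliptic elements: two Coxeter elements, with $\det(1-w)=2$, and the element $-1$, with $\det(1-w)=4$. The corresponding groups $\Tb_w(k)$ are cyclic of order $q^2+1$, and a product of two cyclic groups of order $q+1$. For $q\ge4$ each contains an element $\gamma_w$ with four distinct eigenvalues, which is very regular. Put $a_w=\chi(\gamma_w)$, and give $T_w(F)=T_w^0$ volume one.

By Lemma \ref{vr}, $SO_{a_w}(\phi_{T_{w'},1})$ is the order of the centralizer of $w$ if $w'$ is conjugate to $w$, and is zero otherwise. So \eqref{unit} gives $SO_{a_w}(e_J)=1$ in both cases.

If $M\ne G$, then $SO_{a_w}(f_M)=0$ by Proposition \ref{EP} and Lemma \ref{vr}. The measure $f_G$ is Kottwitz's Euler--Poincar\'e function. Its orbital integral at an elliptic element is $1$ when the centralizer has volume one \cite[Theorem 2]{Ko88}. By \eqref{fiber} there are $\det(1-w)$ classes above $a_w$. Hence
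$$SO_{a_w}(F_J)=\tfrac38\det(1-w),$$
which is $3/4$ in one case and $3/2$ in the other. Since these values differ, no rescaling of the functions $f_M$ can repair the formula.
\end{proof}

\section{Stability of Depth-Zero $L$-packets}

Let $F$ have characteristic zero, and suppose that $G$ splits over $F^{nr}$. Let $T\subset G$ be an elliptic unramified maximal torus, so that $T(F)=\Lambda\times T^0$. Let $\theta$ be a character of $T(F)$ whose restriction to $T^0$ is inflated from a generic character of $\Tb(k)$. Put $\varepsilon_G=(-1)^{\rank_FG-\rank_FT}$.

Let $T_1,\dots,T_{n_T}$ be as in section \ref{sec:elliptic}, with parahoric subgroups $J_j$. Let $\rho_j$ be the representation of $\Lambda J_j$ which has character $\varepsilon_GR_\theta$ on $J_j$ and on which $\Lambda$ acts by $\theta$. The irreducible supercuspidal representations $\pi_j=\cInd_{\Lambda J_j}^{G(F)}\rho_j$ form the $L$-packet attached to $(T,\theta)$ in \cite{DR} and \cite{KV06}. Put $S\Theta^G=\sum_j\Theta_{\pi_j}$, and define $S\Theta^{G^*}$ in the same way from a stable conjugate of $T$.

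\begin{theorem}\label{stable}
For every $p$ and $q$, the function $S\Theta^G$ is stable, and
$$\varepsilon_G\,S\Theta^G(\gamma)=\varepsilon_{G^*}\,S\Theta^{G^*}(\gamma^*)$$
for all stably conjugate strongly regular $\gamma\in G(F)$ and $\gamma^*\in G^*(F)$.
\end{theorem}

\begin{proof}
After an unramified twist we may assume that $\theta$ is unitary. By Theorem \ref{arthur} d), it suffices to prove the identity for elliptic $\gamma$. By the Frobenius formula, as in \eqref{frob}, both sides vanish unless $\gamma=z\gamma_0$ with $z\in\Lambda$ and $\gamma_0$ bounded. In that case, with $a=\chi(\gamma_0)$,
$$\varepsilon_G\,S\Theta^G(\gamma)=\theta(z)\sum_jO_{\gamma_0}(\phi_{T_j,\theta})=\frac{\theta(z)}{n(a)}\sum_jSO_a(\phi_{T_j,\theta})=\theta(z)\,\frac{n_T}{n(a)}\,SO_a(\phi_{T,\theta}).$$
The second equality is the statement (S) of Proposition \ref{allq}, and the third is Theorem \ref{main}. The numbers $n_T$ and $n(a)$ are orders of kernels of maps \eqref{fiber}, so they are the same for $G$ and $G^*$. By Theorem \ref{main}, so is $SO_a(\phi_{T,\theta})$.
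\end{proof}

\end{document}
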